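\documentclass[10pt,a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Ng}{\mathcal N_g}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\Sky}{\mathfrak S}
\let\phi=\varphi
\let\epsilon=\varepsilon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\newtheorem*{exmp}{Example}

\begin{document}

\title[Null geodesics of conformally embedded spacetimes]{The space of null geodesics of a conformally embedded causally simple spacetime is a cosphere bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a causally simple spacetime of dimension at least three embed conformally as an open subset of a globally hyperbolic one. It is proved to split as $\R\times\Sigma$ along an acausal spacelike hypersurface, and its space of null geodesics is proved to be contactomorphic to $ST^*\Sigma$. Nothing is assumed about the boundary of the subset. As a consequence, the Legendrian Low conjecture holds for every such spacetime that is not itself globally hyperbolic.
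\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a spacetime and $\Ng$ its space of null geodesics. If $(M,g)$ is globally hyperbolic with spacelike Cauchy hypersurface $\Sigma$, then $M$ is diffeomorphic to $\R\times\Sigma$, see \cite{Geroch,BS}, and $\Ng$ is contactomorphic to the cosphere bundle $ST^*\Sigma$, see \cite{Low}. This identification underlies the proof by Chernov and Nemirovski \cite{CN1,CN2} of the conjectures of Low and of Nat\'ario and Tod \cite{NT}: if the universal cover of $\Sigma$ is non-compact, two events are causally related exactly when their skies are Legendrian linked.

One step lower in the causal hierarchy are the causally simple spacetimes. They may contain naked singularities, and anti-de Sitter space is among them. Chernov \cite{Chernov} conjectured that linking detects causality for such spacetimes too. He proposed to embed $(M,g)$ conformally into a globally hyperbolic spacetime $(N,h)$ and to regard $\Ng$ as an open subset of $\mathcal N_h$. Hedicke and Suhr \cite{HS} showed that this approach fails in two ways: the embedding need not exist, and when it does, the map $\Ng\to\mathcal N_h$ need not be injective. They also proved that an embedding forces $\Ng$ to be Hausdorff, and they suggested that new, perhaps exotic, contact manifolds arise in this way.

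Hedicke \cite{Hedicke} then asked whether these contact manifolds are always cosphere bundles. He confirmed this for conformally star-shaped subsets of $N$ for which $\Ng\to\mathcal N_h$ is an embedding, and in dimension three for a class of contractible subsets with smooth, strongly null convex boundary. For the interior of a globally hyperbolic spacetime with smooth timelike lightconvex boundary, Herrera and S\'anchez \cite{HeSa} described $\Ng$ as a smooth manifold, using the splitting theorem of \cite{AFS}.

This article determines $M$ and the contact manifold $\Ng$ for all conformally embedded causally simple spacetimes of dimension at least three. Both conclusions of the globally hyperbolic theory remain true (Theorem \ref{main}), so no new contact manifolds occur. It follows that linking detects causality in every spacetime of this class not already covered by the globally hyperbolic theory (Theorem \ref{link}).

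The hypersurface $\Sigma$ is in general not a Cauchy hypersurface, and many null geodesics miss it. The contactomorphism is obtained as a limit of compactly supported ones. These take the points where null geodesics enter or leave $M$ and slide them towards $\Sigma$ along a timelike hypersurface close to $\partial M$. Since $\partial M$ may be rough, most of the work goes into convexity estimates for the distance to it.

\section{Results}\label{results}

Spacetimes are smooth, connected and time-oriented, with signature $(-,+,\dots,+)$. A spacetime is \emph{causally simple} if it is causal and its causal relation $\le$ is closed.

The space $\Ng$ is the quotient of the set of covectors $-g(v,\cdot)$, with $v$ future pointing and null, by the geodesic flow and by positive scalings. For causally simple spacetimes it is a smooth, possibly non-Hausdorff, manifold, on which the canonical $1$-form induces a cooriented contact structure, see \cite{HS}. All contactomorphisms below preserve coorientations.

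The \emph{sky} $\Sky_p\subset\Ng$ is the Legendrian sphere of null geodesics through $p$. A Legendrian isotopy is \emph{non-negative} if a contact form is non-negative on its velocity. The skies along a future pointing causal curve $c$ form such an isotopy, because $-g(v,\dot c)\ge0$.

An acausal spacelike hypersurface $\Sigma\subset M$ gives an open contact embedding
$$\iota_\Sigma\colon ST^*\Sigma\to\Ng,$$
which sends the class of $-g(v,\cdot)|_{T\Sigma}$ to the null geodesic with velocity $v$. It maps fibres to skies. Its image $\mathcal N^0$ consists of the null geodesics that meet $\Sigma$.

\begin{definition}
A spacetime is \emph{embeddable} if it admits an open conformal embedding into a globally hyperbolic spacetime.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.5]{HS}}]\label{hausdorff}
If $(M,g)$ is causally simple and embeddable, then $\Ng$ is Hausdorff.
\end{theorem}

The main result identifies this contact manifold.

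\begin{theorem}\label{main}
Let $(M,g)$ be causally simple, embeddable and of dimension at least three. Then $M$ contains a connected acausal spacelike hypersurface $\Sigma$, closed as a subset, with the following properties.
\begin{enumerate}[(a)]
\item There is a diffeomorphism $\R\times\Sigma\to M$ which extends the inclusion of $\{0\}\times\Sigma$ and maps the lines $\R\times\{x\}$ to timelike curves.
\item For every compact $\BB\subset ST^*\Sigma$ there is a contactomorphism $ST^*\Sigma\to\Ng$ which agrees with $\iota_\Sigma$ on $\BB$.
\item If $\Sigma$ is compact, then $(M,g)$ is globally hyperbolic.
\end{enumerate}
\end{theorem}

The theorem rests on two propositions, in which $(M,g)$ satisfies the same assumptions.

\begin{prop}\label{split}
There exist a smooth function $\tau\colon M\to\R$, with $d\tau$ positive on future pointing causal vectors, and a complete future pointing timelike vector field $W$ all of whose orbits meet $\Sigma:=\tau^{-1}(0)$.
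\end{prop}

\begin{prop}\label{engulf}
The function $\tau$ can be chosen such that the following holds as well. For all compact sets $\KK\subset\Ng$ and $\BB\subset\mathcal N^0$ there is a compactly supported contactomorphism $\phi$ of $\Ng$ with $\phi|_\BB=\mathrm{id}$ and $\phi(\KK)\subset\mathcal N^0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Each orbit of $W$ crosses $\Sigma$ once and transversally, so the flow of $W$ gives (a). In particular $\Sigma$ is connected.

For (b), exhaust $\Ng$ by compact sets $\KK_j$ with $\KK_0=\emptyset$. Put $\Phi_0:=\mathrm{id}$ and $\BB_0:=\iota_\Sigma(\BB)$. Given $\Phi_j$ and $\BB_j$, Proposition \ref{engulf} provides $\phi_j$ which is the identity on $\BB_j$ and maps $\Phi_j(\KK_{j+1})$ into $\mathcal N^0$. Put $\Phi_{j+1}:=\phi_j\circ\Phi_j$ and choose a compact set $\BB_{j+1}\subset\mathcal N^0$ containing $\BB_j\cup\Phi_{j+1}(\KK_{j+1})$. Take these sets so large that they exhaust $\mathcal N^0$.

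For $i\ge j$ one has $\Phi_i=\Phi_j$ on $\Phi_j^{-1}(\BB_j)\supset\KK_j$. The $\Phi_j$ therefore stabilise locally. Their limit $\Phi$ is an injective local contactomorphism with image $\bigcup_j\BB_j=\mathcal N^0$, and it is the identity on $\BB_0$. Thus $\Phi^{-1}\circ\iota_\Sigma$ is the required map.

If $\Sigma$ is compact, (b) with $\BB=ST^*\Sigma$ shows that every inextendible null geodesic meets $\Sigma$. A closed acausal hypersurface with this property is a Cauchy hypersurface \cite[Corollary 14.54]{ONeill}.
\end{proof}

It is shown in Section \ref{seclink} that the skies of causally unrelated pairs of points all form Legendrian isotopic links. Two skies are called \emph{Legendrian linked} if they intersect or form a link outside this isotopy class. \emph{Topologically linked} is defined in the same way, with smooth isotopies.

\begin{theorem}\label{link}
Let $(M,g)$ be causally simple, embeddable and of dimension at least three. Assume that it is not globally hyperbolic or, more generally, that the universal cover of $\Sigma$ is non-compact. Let $p\ne q$ be points of $M$.
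\begin{enumerate}[(a)]
\item The points are causally related if and only if $\Sky_p$ and $\Sky_q$ are Legendrian linked.
\item One has $p\le q$ if and only if there is a non-negative Legendrian isotopy from $\Sky_p$ to $\Sky_q$.
\item If $\dim M=3$, the points are causally related if and only if $\Sky_p$ and $\Sky_q$ are topologically linked.
\end{enumerate}
\end{theorem}

Theorem \ref{main} also gives obstructions to conformal embeddings which do not involve the Hausdorff property.

\begin{cor}
Let $(M,g)$ be as in Theorem \ref{main}. Then $M$ carries a globally hyperbolic metric $g'$ such that $\mathcal N_{g'}$ is contactomorphic to $\Ng$. No causally simple metric on an exotic $\R^4$ is embeddable.
\end{cor}

\begin{proof}
Take $g'=-ds^2+k$ on $\R\times\Sigma$ with $k$ complete. By \cite{CN3} a contractible $4$-manifold with a globally hyperbolic metric is diffeomorphic to the standard $\R^4$.
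\end{proof}

\begin{exmp}\normalfont
Let $S$ be an open subset of a complete Riemannian manifold $(S',k)$ of dimension at least two. Assume that any two points of $S$ are joined by a geodesic which is shortest within $S$. Then $(\R\times S,-dt^2+k)$ is causally simple and embeddable. The function $\tau=t$ has the properties listed in Lemma \ref{tau}, and the proofs use no others. Hence $\Ng$ is contactomorphic to $ST^*S$. For a round hemisphere this is the conformal class of anti-de Sitter space. In that case $\Ng\to\mathcal N_h$ is infinite-to-one, and no compact interval of time contains a point of every null geodesic.
\end{exmp}

\begin{remark}\normalfont
Embeddability cannot be dropped from Theorem \ref{main}, since $\Ng$ is not Hausdorff for the causally simple spacetimes of \cite[Theorem 2.7]{HS}. Nothing is claimed here about non-embeddable spacetimes for which $\Ng$ happens to be Hausdorff.
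\end{remark}

\section{Proofs}

By conformal invariance one can assume that $M$ is an open subset of a globally hyperbolic spacetime $(N,h)$, that $g=h|_M$, and that the time orientations agree. For $M=N$ both propositions are classical, so let $M\ne N$. The symbols $\le$, $\ll$, $J^\pm$, $I^\pm$ refer to $M$, while $J_h^\pm$, $I_h^\pm$ refer to $N$.

Fix a smooth surjective temporal function $t\colon N\to\R$ whose levels are Cauchy hypersurfaces \cite{BS}, and put
$$\LL:=\{v\in TN\mid h(v,v)=0,\ dt(v)=1\}.$$
For $v\in\LL$ let $\gamma_v\colon\R\to N$ be the null geodesic with $\dot\gamma_v(0)=v$, parametrized such that $dt(\dot\gamma_v)=1$. All null segments are parametrized in this way. A vector $v$ \emph{reaches} a set $K$ if $\gamma_v([0,\sigma])\subset M$ and $\gamma_v(\sigma)\in K$ for some $\sigma\ge0$. It \emph{comes from} $K$ if the same holds towards the past. Each lemma below has a dual version, obtained by reversing time.

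Realise $N$ as a closed submanifold of a Euclidean space $(\mathbb E,\langle\cdot,\cdot\rangle)$, with open balls $B(x,r)$, and define
$$\rho\colon\mathbb E\to[0,\infty),\qquad\rho(x):=\operatorname{dist}(x,N\setminus M).$$
For $x\in M$ let $\mathsf n(x)$ be the set of unit vectors $(x-z)/\rho(x)$, where $z$ runs through the points of $N\setminus M$ nearest to $x$. The right derivative of $\rho$ along a curve with velocity $w$ at $x$ is
$$\rho'(x;w)=\min_{\nu\in\mathsf n(x)}\langle\nu,w\rangle,$$
see Appendix \ref{app}.

For compact $K\subset M$ put $\Diamond(K):=J^+(K)\cap J^-(K)$. This set is closed in $M$ by causal simplicity and relatively compact in $N$ by global hyperbolicity. Hence $\Diamond(K)\cap\{\rho\ge r\}$ is a compact subset of $M$ for every $r>0$.

\subsection{Convexity of the boundary distance}

The first two lemmas are variants of the connectedness argument used in \cite{HS} for the proof of Theorem \ref{hausdorff}. The third is modelled on the passage from the Kontinuit\"atssatz to Oka's lemma in complex analysis.

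\begin{lemma}\label{cont}
Let $v_y\in\LL$ depend continuously on a parameter $y$ in a connected manifold. Assume that $\gamma_{v_y}(a),\gamma_{v_y}(b)\in M$ for all $y$. If $\gamma_{v_y}([a,b])\subset M$ for one $y$, then this holds for all $y$.
\end{lemma}

\begin{proof}
The condition is open. Suppose it holds for $y_k\to y$. The corresponding elements of $\Ng$ converge both to the null geodesic of $M$ tangent to $\gamma_{v_y}$ at $a$ and to the one tangent at $b$. By Theorem \ref{hausdorff} the two coincide. This geodesic is a connected piece of the injective curve $\gamma_{v_y}$, so it contains $\gamma_{v_y}([a,b])$.
\end{proof}

Call an open set $U\subset N$ \emph{small} if it is causally convex and lies in a convex normal neighbourhood. Every point of $N$ has a small neighbourhood. A null segment in a small set is the only causal curve in $N$ between its endpoints.

\begin{lemma}\label{local}
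Let $U$ be small and let $(p_s,q_s)$, $s\in[0,1]$, be a path in $(M\cap U)^2$ with $q_s\in J_h^+(p_s)$. If $p_0\le q_0$, then $p_1\le q_1$.
\end{lemma}

\begin{proof}
The set of $s$ with $p_s\le q_s$ is closed. It is clearly open at parameters with $p_s\ll q_s$. At its other points $p_s$ and $q_s$ are joined in $M$ by a null or constant geodesic, which is the geodesic segment of the convex neighbourhood. For nearby parameters that segment still lies in $M$. It is future causal or constant, since the endpoints are causally related within $U$.
\end{proof}

\begin{lemma}\label{oka}
For every compact $P\subset N$ there are $A,r_0>0$ such that every null segment $\gamma\colon[a,b]\to M\cap P$ satisfies
$$\rho(\gamma(s))\ge\min\big\{r_0,\ e^{-A(s-a)}\rho(\gamma(a)),\ e^{-A(b-s)}\rho(\gamma(b))\big\},\qquad s\in[a,b].$$
\end{lemma}

\begin{proof}
Let $T_0$ be the oscillation of $t$ on $P$. For $r_0$ small, the sets $B(x,r)\cap N$ with $x\in P$ and $r\le r_0$ are connected. Moreover every $v\in\LL_x$ extends to a section $Y$ of $\LL$ over $B(x,r_0)\cap N$, with derivative bounded independently of $x$ and $v$. The map $(y,\sigma)\mapsto\gamma_{Y(y)}(\sigma)-y$ vanishes for $\sigma=0$, and its mixed second derivative is uniformly bounded for $|\sigma|\le T_0$. Hence there is $A$ with
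\begin{equation}\label{lip}
|\gamma_{Y(y)}(\sigma)-\gamma_v(\sigma)|\le e^{A|\sigma|}\,|y-x|\qquad\text{for }|\sigma|\le T_0.
\end{equation}
Take $x=\gamma(s)$ and $v=\dot\gamma(s)$, and let $r$ be the minimum in the statement. For $y\in B(x,r)\cap N$ the segment $\gamma_{Y(y)}|_{[a-s,b-s]}$ has its endpoints in $M$ by \eqref{lip}. By Lemma \ref{cont} it lies in $M$. Thus $y\in M$, which shows $\rho(x)\ge r$.
\end{proof}

\begin{lemma}\label{rays}
For every compact $K\subset M$ there is a compact $K'\subset M$ containing $K$ such that, for each $x\in\Diamond(K)$, some $v^+\in\LL_x$ reaches $K'$ and some $v^-\in\LL_x$ comes from $K'$.
\end{lemma}

\begin{proof}
Let $K'$ be compact and connected, and let it contain $K$, a point with $t<\min_Kt$ and a point with $t>\max_Kt$. For $x\in\Diamond(K)$ the closed set $J^+(x)$ meets $K$ and misses the first of these points. So $K'$ contains a boundary point of $J^+(x)$. That point lies in $J^+(x)\setminus I^+(x)$, hence on a null geodesic of $M$ starting at $x$. The existence of $v^-$ is dual.
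\end{proof}

The next lemma is a Hopf-type boundary estimate. It is false in dimension two.

\begin{lemma}\label{hopf}
For every compact $K\subset M$ there are $\theta,\delta,\epsilon_0>0$ with the following property. If $x\in\Diamond(K)$, $\rho(x)\le\epsilon_0$, and $v\in\LL_x$ reaches $K$, then
\begin{enumerate}[(i)]
\item $\gamma_w([0,\theta])\subset M$ for all $w\in\LL_x$ with $|w-v|<\theta$;
\item $\rho'(x;v)\ge\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $K'$ and $v^-$ from Lemma \ref{rays}, and put $R:=\min_{K'}\rho$. Let $\gamma_v([0,\sigma])\subset M$ with $\gamma_v(\sigma)\in K$. The number $\sigma$ is uniformly bounded, and it is bounded away from zero if $\rho(x)\le R/2$. For $\theta$ small, independently of $x$ and $v$, the vectors $w$ in (i) form a connected set and satisfy $|\gamma_w(\sigma)-\gamma_v(\sigma)|<R/2$. Lemma \ref{cont} gives $\gamma_w([0,\sigma])\subset M$. After decreasing $\theta$ this proves (i).

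All these segments lie in a fixed compact subset of $N$, and $\rho(\gamma_w(\sigma))\ge R/2$. If $\rho(x)$ is small, Lemma \ref{oka} therefore gives $\rho(\gamma_w(s))\ge e^{-As}\rho(x)$ on $[0,\sigma]$. The dual argument applies to $v^-$. Differentiating at $s=0$ yields, for all $\nu\in\mathsf n(x)$ and $w\in\LL_x$,
$$\langle\nu,w\rangle\ge-A\rho(x)\ \text{ if }|w-v|<\theta,\qquad\langle\nu,w\rangle\le A\rho(x)\ \text{ if }|w-v^-|<\theta.$$

Suppose (ii) fails for all $\delta$ and $\epsilon_0$. Passing to a limit, one obtains $x\in N$, a unit vector $\nu\in T_xN$ and $v,v^-\in\LL_x$ such that $\langle\nu,\cdot\rangle$ is non-negative near $v$ in $\LL_x$, non-positive near $v^-$, and zero at $v$. Now $\LL_x$ is an ellipsoid of dimension at least one, on which a local minimum of a linear function is a global one. Hence $\langle\nu,\cdot\rangle\ge0$ on $\LL_x$, and this function vanishes near $v^-$. A non-empty open subset of $\LL_x$ spans $T_xN$, so $\nu=0$. This is a contradiction.
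\end{proof}

\begin{lemma}\label{survive}
Let $K\subset M$ be compact and $\delta,\sigma>0$. There is $\epsilon>0$ such that $\rho'(x;v)\ge-\delta$ whenever $v\in\LL_x$, $\rho(x)\le\epsilon$ and $\gamma_v([0,\sigma])\subset\Diamond(K)$.
\end{lemma}

\begin{proof}
Otherwise there are $x_k$ and $v_k$ with $\gamma_{v_k}([0,\sigma])\subset\Diamond(K)$ and $\rho(x_k)\to0$, and nearest points $z_k\in N\setminus M$, such that $\nu_k:=(x_k-z_k)/\rho(x_k)$ satisfies $\langle\nu_k,v_k\rangle<-\delta$. One can assume $v_k\to v\in\LL_x$. After decreasing $\sigma$, the segment $\gamma_v([0,\sigma])$ lies in a small set $U$. Put $y_k:=\gamma_{v_k}(\sigma)$ and $y:=\gamma_v(\sigma)$.

Along a subsequence there are $\theta>0$ and $w_k^\pm\in\LL_{y_k}$, converging to vectors $w^\pm\ne\dot\gamma_v(\sigma)$, such that the broken null geodesics
$$\beta_k(\lambda):=\begin{cases}\gamma_{w_k^-}(\lambda),&-\theta\le\lambda\le0,\\ \gamma_{w_k^+}(\lambda),&0\le\lambda\le\theta,\end{cases}$$
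lie in $M$. This is clear if $y\in M$. If $y\notin M$, it follows from Lemma \ref{rays} together with Lemma \ref{hopf}(i) for $K'$ and its dual. Let $\beta$ be the limit of the $\beta_k$ in $N$.

Neither half of $\beta$ is tangent to $\gamma_v$, which is the only causal curve from $x$ to $y$. Hence $\beta(\lambda)\in I_h^+(x)$ and $\beta(-\lambda)\notin J_h^+(x)$ for $\lambda>0$. Fix $\lambda$ so small that $\beta([-\lambda,\lambda])\subset U$, and that null segments in $U$ from points near $x$ to points near $\beta([-\lambda,\lambda])$ have initial velocity within $\delta/2$ of $v$.

For large $k$ the set $B_k:=B(x_k,\rho(x_k))\cap N$ is a connected subset of $M\cap U$. Both $B_k$ and $z_k$ lie in $I_h^-(\beta_k(\lambda))$, while $\beta_k(-\lambda)\notin J_h^+(z_k)$. Let $q_k$ be the first point of $\beta_k|_{[-\lambda,\lambda]}$ in $J_h^+(z_k)$. It is joined to $z_k$ by a null segment in $U$, whose initial velocity $u_k$ satisfies $\langle\nu_k,u_k\rangle<0$. Therefore $p_k:=\gamma_{u_k}(-s)$ lies in $B_k$ for some small $s>0$.

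Start with the pair $x_k\le\beta_k(\lambda)$. Move the first entry to $p_k$ within $B_k$, and then move the second entry back along $\beta_k$ to $q_k$. The pair remains causally related in $N$, so Lemma \ref{local} gives $p_k\le q_k$. But the only causal curve in $N$ from $p_k$ to $q_k$ passes through $z_k\notin M$.
\end{proof}

\subsection{Proof of Proposition \ref{split}}

\begin{lemma}\label{tau}
There is a smooth function $\tau\colon M\to\R$, taking the value $0$, such that
\begin{enumerate}[(i)]
\item $d\tau(v)\ge\frac12dt(v)$ for all future pointing causal $v$;
\item $|d\tau|$ is bounded on $\Diamond(K)$ for every compact $K\subset M$;
\item for every compact $K\subset M$ and $a\in\R$, the sets $J^+(K)\cap\{\tau\le a\}$ and $J^-(K)\cap\{\tau\ge a\}$ lie in $\Diamond(K_0)$ for some compact $K_0\subset M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a smooth future pointing timelike curve $c\colon[0,1]\to M$ consider the arrival time
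$$f_c(x):=\inf\big(\{s\mid x\le c(s)\}\cup\{1\}\big).$$
It is non-decreasing along future pointing causal curves, and it is lower semicontinuous by causal simplicity.

Let $P\subset N$ be compact. There is a constant $L$ such that each $x\in M\cap P$ has a neighbourhood on which
\begin{equation}\label{dini}
f_c(y)\le f_c(x)+L|y-x|.
\end{equation}
Indeed, put $s:=f_c(x)$. The claim is trivial if $s=1$ or $x\ll c(s)$. Otherwise $c(s)=\gamma_v(\sigma)$ for a possibly constant null segment in $M$ starting at $x$, with $\sigma$ uniformly bounded. For $y$ close to $x$ the segment $\gamma_{Y(y)}([0,\sigma])$ from \eqref{lip} lies in $M$ and ends within $e^{A\sigma}|y-x|$ of $c(s)$. Since $c$ is timelike, there is $L_0$, independent of $s$, with $y'\le c(s+L_0|y'-c(s)|)$ for all $y'$ close to $c(s)$. This proves \eqref{dini}.

Consequently $f_c$ is continuous. Integrating \eqref{dini} along curves shows that $f_c$ is locally Lipschitz, with $|df_c|\le L$ almost everywhere in the interior of $M\cap P$.

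Exhaust $M$ by compact sets $K_j$. Let $F_j$ be the minimum of finitely many functions $f_c$, chosen such that the sets $I^-(c(0))$ cover $K_j$. Then $F_j=0$ on $J^-(K_j)$, and $F_j=1$ outside the causal past of a finite set. Put $\tau^+:=\sum_jF_j$. Only finitely many terms are non-zero on the causal past of a compact set. Hence $\tau^+$ is locally Lipschitz, non-decreasing along future pointing causal curves, and bounded on each $J^-(K)$. Its differential is essentially bounded on a neighbourhood of each $\Diamond(K)$. Every sublevel set of $\tau^+$ lies in the causal past of a finite set.

Let $\tau^-\ge0$ be the dual, non-increasing function, and put $\tau_0:=t+\tau^+-\tau^-$. On $J^+(K)$ the function $t-\tau^-$ is bounded below, so an upper bound for $\tau_0$ gives one for $\tau^+$. Together with the dual statement this proves (iii) for $\tau_0$.

At points of differentiability one has $d\tau_0(v)\ge dt(v)$ for all future pointing causal $v$. Further $|d\tau_0|\le\omega$ almost everywhere, for a continuous function $\omega$ which is bounded on every $\Diamond(K)$. For $\omega$ one can take a rapidly increasing function of $\tau^++\tau^-$, because each sublevel set of this sum lies in some $\Diamond(K)$. Theorem \ref{FM} now yields a smooth $\tau$ with $|\tau-\tau_0|<1$ and $|d\tau|<\omega+1$ which satisfies (i). Finally add a constant.
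\end{proof}

From now on $\tau$ is this function and $\Sigma=\tau^{-1}(0)$.

\begin{proof}[Proof of Proposition \ref{split}]
Exhaust $M$ by compact sets $K_j$. By Lemma \ref{rays}, Lemma \ref{hopf} for $K_j'$, and its dual, there are $\epsilon_j\downarrow0$ with the following property. At each point $x$ of $G_j:=\Diamond(K_j)\cap\{\rho\le\epsilon_j\}$ there are $v^\pm\in\LL_x$ with $\rho'(x;\pm v^\pm)>0$. The family $\{G_j\}$ is locally finite in $M$, so $G:=\bigcup_jG_j$ is closed. The function $\rho'(x;w)$ is lower semicontinuous, and it is concave and positively homogeneous in $w$. A partition of unity therefore gives future pointing timelike vector fields $W^\pm$ on $M$ with $\rho'(\,\cdot\,;\pm W^\pm)>0$ on $G$.

The forward orbit of $W^+$ through a point $x$ with $\tau(x)<0$ meets $\Sigma$. Otherwise it would stay in $J^+(x)\cap\{\tau\le0\}$, which lies in some $\Diamond(K_j)$. Along the orbit one would have $\rho\ge\min\{\rho(x),\epsilon_j\}$. It would thus remain in a compact subset of $M$, which is impossible since $d\tau(W^+)>0$. Dually, the backward orbits of $W^-$ starting in $\{\tau>0\}$ meet $\Sigma$.

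The Cauchy development $V$ of the acausal hypersurface $\Sigma$ is an open neighbourhood of $\Sigma$ \cite[Lemma 14.43]{ONeill}. Every inextendible causal curve that meets $V$ meets $\Sigma$. Let $W$ be a convex combination of $W^+$ and $W^-$ which equals $W^+$ on $\{\tau\le0\}$ and $W^-$ on $\{\tau\ge0\}\setminus V$. All orbits of $W$ meet $\Sigma$, and a positive multiple of $W$ is complete.
\end{proof}

\subsection{Proof of Proposition \ref{engulf}}

Let $\rho_\epsilon$ be the convolution of $\rho$ on $\mathbb E$ with a mollifier supported in a ball of radius $\epsilon^2$. Then $|\rho_\epsilon-\rho|\le\epsilon^2$ and $|d\rho_\epsilon|\le1$. By Lemma \ref{semi}, for compact $K\subset M$ there is $C\ge1$ such that for all small $\epsilon$
\begin{equation}\label{concave}
\frac\epsilon2\le\rho(\gamma_v(s))\le2\epsilon,\qquad\rho_\epsilon(\gamma_v(s))\le\epsilon+s\,d\rho_\epsilon(v)+\frac{Cs^2}{\epsilon},
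\end{equation}
whenever $x\in\Diamond(K)$, $\rho_\epsilon(x)=\epsilon$, $v\in\LL_x$ and $|s|\le\epsilon/C$.

\begin{lemma}\label{steep}
For every compact $K\subset M$ there is $\delta>0$ such that the following holds for all small $\epsilon$. Let $x\in\Diamond(K)$, $\rho_\epsilon(x)=\epsilon$ and $v\in\LL_x$. If $v$ reaches $K$, then $d\rho_\epsilon(v)\ge\delta$. If $v$ comes from $K$, then $d\rho_\epsilon(v)\le-\delta$.
\end{lemma}

\begin{proof}
Let $v$ reach $K$, and let $\delta_0\le1$ be the constant of Lemma \ref{hopf}(ii). For $0\le s\le\epsilon/C$ one has $\rho(\gamma_v(s))\le2\epsilon<\min_K\rho$. So $\gamma_v(s)$ lies in $\Diamond(K)$ and $\dot\gamma_v(s)$ still reaches $K$. Lemma \ref{hopf} gives $\rho(\gamma_v(s))\ge\rho(x)+\delta_0s$, and hence $\rho_\epsilon(\gamma_v(s))\ge\epsilon+\delta_0s-2\epsilon^2$. Comparison with \eqref{concave} at $s=\delta_0\epsilon/2C$ yields
$$d\rho_\epsilon(v)\ge\frac{\delta_0}2-\frac{4C\epsilon}{\delta_0}\ge\frac{\delta_0}4.$$
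The second assertion is dual.
\end{proof}

\begin{lemma}\label{once}
Let $K\subset M$ be compact and $\delta'\in(0,1)$. The following holds for all small $\epsilon$. If $\gamma\colon[-\sigma,0]\to\Diamond(K)$ is a null segment with $\sigma>0$, $\rho_\epsilon(\gamma(0))=\epsilon$ and $d\rho_\epsilon(\dot\gamma(0))\ge\delta'$, then $\rho_\epsilon(\gamma(-\sigma))<\epsilon$.
\end{lemma}

\begin{proof}
Put $s_*:=\delta'\epsilon/2C$ and $\kappa:=\delta'^2/4C$. By \eqref{concave} one has $\rho_\epsilon(\gamma(-s))\le\epsilon-\delta's/2$ for $0\le s\le s_*$. This settles the case $\sigma\le s_*$. For $\sigma>s_*$ it gives
\begin{equation}\label{dip}
\rho_\epsilon(\gamma(-s_*))\le(1-\kappa)\epsilon.
\end{equation}

Suppose $\rho_\epsilon(\gamma(-\sigma))\ge\epsilon$. Lemma \ref{oka} and \eqref{dip} imply $e^{-A\sigma}(1-\epsilon)\le1-\kappa+\epsilon$. For small $\epsilon$ this forces $\sigma\ge\sigma_0$, where $\sigma_0>0$ is independent of $\epsilon$. From each point $\gamma(-s)$ with $0\le s\le s_*$, the segment therefore continues to the past within $\Diamond(K)$ for time $\sigma_0/2$. At these points $\rho\le2\epsilon$. For small $\epsilon$ the dual of Lemma \ref{survive} gives $\rho'(\gamma(-s);-\dot\gamma(-s))\ge-\delta'/4$. Hence
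$$\rho_\epsilon(\gamma(-s_*))\ge\epsilon-\tfrac14\delta's_*-2\epsilon^2=(1-\tfrac\kappa2-2\epsilon)\epsilon,$$
which contradicts \eqref{dip}.
\end{proof}

Let $\mathcal N^\pm\subset\Ng$ be the set of null geodesics that meet $\{\pm\tau>0\}$. Then $\mathcal N^0=\mathcal N^+\cap\mathcal N^-$.

\begin{lemma}\label{half}
Let $\KK\subset\Ng$ and $\BB\subset\mathcal N^0$ be compact. There is a compactly supported contactomorphism $\phi$ of $\Ng$, with $\phi|_\BB=\mathrm{id}$, such that every $\gamma\in\KK$ satisfies $\phi(\gamma)\in\mathcal N^0$ or $\phi(\gamma)=\gamma\in\mathcal N^-$.
\end{lemma}

\begin{proof}
Choose a compact $K\subset M$ such that every geodesic in $\KK$ meets $K$ and every geodesic in $\BB$ meets $K\cap\Sigma$. Choose $\ell>1$ with $\tau>-\ell$ on $K$, and put
$$Q:=J^-(K)\cap\{\tau\ge-\ell\},\qquad Q_\epsilon:=Q\cap\{\rho_\epsilon=\epsilon\}.$$
By Lemmas \ref{tau}(iii) and \ref{rays} there is a compact $K_1\supset K$ with $Q\subset\Diamond(K_1)$, such that at each point of $Q$ one vector reaches $K_1$ and one comes from $K_1$. Let $C$ and $\delta$ be the constants of \eqref{concave} and Lemma \ref{steep} for $K_1$. Throughout, $\epsilon$ is so small that these apply and that $\rho>2\epsilon$ on $K_1$.

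The set $Q_\epsilon$ is a compact subset of $M$. At each of its points $d\rho_\epsilon$ takes on $\LL_x$ a value $\ge\delta$ and a value $\le-\delta$. Hence $Q_\epsilon$ has a neighbourhood $T$ in $M\cap\{\rho_\epsilon=\epsilon\}$ which is a timelike hypersurface.

\smallskip\noindent
\emph{Step 1: a chart on the entering geodesics.}
Let $\Omega\subset ST^*T$ be the open set of classes of covectors that are positive on all future pointing causal vectors of $T$. The map
$$v\mapsto[\xi],\qquad\xi:=-g(v,\cdot)|_{TT},$$
is a diffeomorphism from $\{v\in\LL|_T\mid d\rho_\epsilon(v)>0\}$ onto $\Omega$. Sending $[\xi]$ to the null geodesic of $M$ with velocity $v$ defines a map $e\colon\Omega\to\Ng$. It is a local diffeomorphism, since these geodesics are transverse to $T$. It is a contact map, since both contact structures are induced by the canonical $1$-form.

The levels of $\tau$ in $T$ are spacelike. Their orthogonal trajectories give local coordinates $(u,y)$ on $T$ with $u=\tau$ and $g|_T=-\alpha^2du^2+k_u$. The vector field $\partial_u$ is globally defined, timelike and future pointing. Write $\xi=E\,du+\eta$ with $\eta(\partial_u)=0$, and put
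$$m(\xi):=\frac{\alpha\,|\eta|_{k_u}}{E}.$$
This makes sense for every $v\in\LL|_T$. One has $m\le1$, with equality exactly when $d\rho_\epsilon(v)=0$.

The value of $m$ is a continuous function of the data $(x,d\rho_\epsilon|_x,d\tau|_x,v)$. For $x\in Q_\epsilon$ these data lie in a compact set, independent of $\epsilon$, on which the first covector is spacelike and the second is timelike. This follows from the bounds on $d\rho_\epsilon$ above and from Lemma \ref{tau}(i),(ii). Hence there are $m_0<1$ and $\delta'\in(0,1)$, independent of $\epsilon$, such that over $Q_\epsilon$
\begin{equation}\label{compare}
d\rho_\epsilon(v)\ge\delta\ \Longrightarrow\ m\le m_0,\qquad\quad m\le m_0\ \Longrightarrow\ |d\rho_\epsilon(v)|\ge\delta'.
\end{equation}

Now fix $\epsilon$ so small that Lemma \ref{once} applies to $K_1$ and $\delta'$. Consider the compact set
$$\EE:=\{[\xi]\in\Omega|_{Q_\epsilon}\mid m(\xi)\le m_0\}.$$
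Let $[\xi]\in\EE$ have base point $x$. The points of the geodesic $e([\xi])$ which precede $x$ and satisfy $\tau\ge-\ell$ lie in $Q$. By \eqref{compare} and Lemma \ref{once},
\begin{equation}\label{past}
\rho_\epsilon<\epsilon\quad\text{at all points of $e([\xi])$ which precede $x$ and satisfy $\tau\ge-\ell$.}
\end{equation}
In particular $e$ is injective on $\EE$. Since $\Ng$ is Hausdorff, $e$ is an embedding on an open neighbourhood $\EE'$ of $\EE$.

\smallskip\noindent
\emph{Step 2: moving the entry points to the past.}
Let $\Lambda$ be a bound over $Q_\epsilon$ for $|\partial_u\log(\alpha|\eta|_{k_u})|$, where $\eta\ne0$ has constant components. Put $\mu:=\epsilon/4C$ and
$$f(u):=\begin{cases}\exp\big(\Lambda u-\frac1{u+\mu}\big),&u>-\mu,\\0,&u\le-\mu.\end{cases}$$
Then $f'\ge\Lambda f$. The vector field $-f(u)\partial_u$ on $T$ lifts to a contact vector field $Z$ on $ST^*T$, whose local flow $\psi_s$ is given by
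$$\dot u=-f(u),\qquad\dot y=0,\qquad\dot E=f'(u)E,\qquad\dot\eta=0.$$
Over $Q_\epsilon$ one therefore has $\frac d{ds}m\le(\Lambda f-f')\,m\le0$.

Put $\EE_1:=\EE\cap\{\tau\ge-\mu\}$. The base point of an orbit starting in $\EE_1$ is at rest or moves to the past along a timelike curve in $T\cap\{\tau\ge-\mu\}$. It thus stays in $Q_\epsilon$. Hence $\psi_s$ is defined on $\EE_1$ for all $s\ge0$ and maps $\EE_1$ into itself.

For some large $s_1$ the set $\psi_{s_1}(\EE_1)$ lies over $\{-\mu\le\tau<0\}$. By \eqref{concave}, a null geodesic through a point of $Q_\epsilon$ stays in $M$ for a further time $4\mu$. During that time $\tau$ grows by at least $2\mu$. Consequently
\begin{equation}\label{inside}
e(\psi_{s_1}(\EE_1))\subset\mathcal N^0.
\end{equation}

\smallskip\noindent
\emph{Step 3: cutting off.}
Let $\KK_0\subset\mathcal N^-$ be the compact set of null geodesics that meet the compact set $Q\cap\{\tau=-\ell,\ \rho_\epsilon\ge\epsilon\}$. By \eqref{past} it is disjoint from $e(\EE_1)$.

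The set $\BB$ is disjoint from $e(\EE_1)$ as well. Indeed, suppose that $e([\xi])$, where $[\xi]\in\EE_1$ has base point $x$, contains a point $p\in K\cap\Sigma$. By \eqref{past} the point $p$ does not precede $x$. So $-\mu\le\tau(x)\le0$, and $p$ is reached from $x$ within time $2\mu$. Then \eqref{concave} gives $\rho(p)\le2\epsilon$, contrary to the choice of $\epsilon$.

Choose a contact form on $\Ng$, and let $H$ be the contact Hamiltonian of $e_*Z$ on $e(\EE')$. Let $\chi$ be a smooth function with compact support in $e(\EE')\setminus(\KK_0\cup\BB)$ which equals $1$ near $e(\EE_1)$. Let $\phi$ be the time-$s_1$ map of the contact flow of $\chi H$. By \eqref{inside} it maps $e(\EE_1)$ into $\mathcal N^0$. It is the identity on $\KK_0\cup\BB$. It is also the identity on $e(\EE\setminus\EE_1)\subset\mathcal N^-$, near which $H$ vanishes.

It remains to see that $\KK\subset\KK_0\cup e(\EE)$. Follow $\gamma\in\KK$ to the past from a point of $K$. It has to leave the compact set $Q\cap\{\rho_\epsilon\ge\epsilon\}$. So either $\gamma\in\KK_0$, or $\gamma$ passes through a point of $Q_\epsilon$ with a velocity that reaches $K$. In the latter case Lemma \ref{steep} and \eqref{compare} give $\gamma\in e(\EE)$.
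\end{proof}

\begin{proof}[Proof of Proposition \ref{engulf}]
Lemma \ref{half} gives $\phi_1$ with $\phi_1(\KK)\subset\mathcal N^-$. Apply the dual lemma to $\phi_1(\KK)$ and $\BB$, and call the resulting map $\phi_2$. Each element of $\phi_1(\KK)$ is either mapped into $\mathcal N^0$ by $\phi_2$, or is fixed and lies in $\mathcal N^+\cap\mathcal N^-=\mathcal N^0$. Take $\phi:=\phi_2\circ\phi_1$.
\end{proof}

\section{Proof of Theorem \ref{link}}\label{seclink}

Once Theorem \ref{main} is available, the argument follows \cite{CN1}. It uses the following result.

\begin{theorem}[{\cite[Theorem 1.1]{CN2}}]\label{CN}
If the universal cover of a connected manifold $\Sigma$ of dimension at least two is non-compact, then no non-negative Legendrian isotopy connects two different fibres of $ST^*\Sigma$.
\end{theorem}

By Theorem \ref{main}(c) the hypothesis is satisfied whenever $(M,g)$ is not globally hyperbolic.

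\begin{lemma}\label{trivial}
The links formed by the skies of causally unrelated points all lie in one Legendrian isotopy class. Under the assumptions of Theorem \ref{link}, no non-negative Legendrian isotopy connects the two components of a link in this class.
\end{lemma}

\begin{proof}
Let $p,q$ be causally unrelated with $\tau(p)\le\tau(q)$. Every orbit of $W$ meets $\Sigma$. So one can move $p$ to the future and $q$ to the past along these orbits, keeping $\tau(p)\le\tau(q)$, until the two values agree. The points remain causally unrelated, since a relation between them would imply $p\le q$ for the original pair. Next move both along $W$ into $\Sigma$, keeping their values of $\tau$ equal. As $\Sigma$ is connected and of dimension at least two, the pair can then be moved within $\Sigma$ to any given pair $x\ne y$. Skies of causally unrelated points are disjoint, so the first assertion follows.

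By Theorem \ref{main}(b) some contactomorphism $\Ng\to ST^*\Sigma$ maps $\Sky_x$ and $\Sky_y$ to different fibres. By the Legendrian isotopy extension theorem \cite[Theorem 2.6.2]{Geiges}, every link in the class is mapped to these two fibres by a contactomorphism. Now apply Theorem \ref{CN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{link}]
(a) The skies of causally unrelated points are not linked, by definition. The skies of causally related points are connected by a non-negative isotopy, so they are Legendrian linked by Lemma \ref{trivial}.

(b) A causal curve from $p$ to $q$ gives a non-negative isotopy from $\Sky_p$ to $\Sky_q$. Conversely, let such an isotopy be given. By Lemma \ref{trivial} the points are causally related. Suppose $q\le p$. Choose $q'\ne p$ close to $p$ on a causal curve from $q$ to $p$, and choose $p'\in I^-(p)$ with $p'\ne q'$ and $\tau(p')=\tau(q')$. The concatenation
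$$\Sky_{p'}\to\Sky_p\to\Sky_q\to\Sky_{q'}$$
is a non-negative isotopy between the skies of causally unrelated points. This contradicts Lemma \ref{trivial}, so $p\le q$.

(c) Here the universal cover of $\Sigma$ is $\R^2$. Identify $\Ng$ with $ST^*\Sigma$ as above, so that all skies are Legendrian isotopic to fibres. Suppose that $p\le q$, and that the skies are disjoint and smoothly isotopic, as a link, to a pair of fibres. Lift the non-negative isotopy from $\Sky_p$ to $\Sky_q$ to $ST^*\R^2$. Its two ends form a link which is smoothly isotopic to a pair of fibres, and each component is Legendrian isotopic to a fibre. By the classification of Ding and Geiges \cite{DG}, such a link is Legendrian isotopic to a pair of fibres, see \cite[Section 9]{CN1}. This contradicts Theorem \ref{CN}. The converse holds by definition.
\end{proof}

\begin{appendix}
\section{Distance functions and smoothing}\label{app}

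This appendix collects the standard facts about Lipschitz functions used above.

Near a point $x$ with $\rho(x)>0$, the function $\rho$ is the minimum of the smooth functions $|\cdot-z|$, with $z$ in a compact subset of $N\setminus M$. Hence
$$\rho(x+sw)=\rho(x)+s\min_{\nu\in\mathsf n(x)}\langle\nu,w\rangle+o(s)\qquad\text{as }s\downarrow0.$$
The minimum is concave and positively homogeneous in $w$. It is lower semicontinuous in $(x,w)$, because limits of nearest points are nearest points. On a ball where $\rho\ge r>0$, each function $|\cdot-z|$ has Hessian at most $1/r$. The same bound then holds for $\rho$ in the sense of distributions. See \cite{CS} for these facts.

\begin{lemma}\label{semi}
For every compact $P\subset N$ there is $C\ge1$ such that \eqref{concave} holds for all small $\epsilon$, all $x\in P$ with $\rho_\epsilon(x)=\epsilon$, all $v\in\LL_x$ and all $|s|\le\epsilon/C$.
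\end{lemma}

\begin{proof}
Let $C_0\ge1$ bound $|\dot\gamma_v(s)|$ and $|\ddot\gamma_v(s)|$ for $v\in\LL|_P$ and $|s|\le1$. If $C\ge4C_0$ and $\epsilon\le1/4$, then $|\rho(\gamma_v(s))-\epsilon|\le\epsilon^2+\epsilon/4\le\epsilon/2$. On the ball of radius $\epsilon^2$ about $\gamma_v(s)$ one has $\rho\ge\epsilon/4$. So the Hessian of $\rho_\epsilon$ at $\gamma_v(s)$ is at most $4/\epsilon$, and $(\rho_\epsilon\circ\gamma_v)''\le4C_0^2/\epsilon+C_0$. Taylor's formula gives the claim with $C=4C_0^2$.
\end{proof}

\begin{theorem}[{\cite[Theorem 8.1]{FM}}]\label{FM}
Let $f$ be a locally Lipschitz function on a manifold $M$. Let $\mathcal F\subset\mathcal O\subset T^*M$, where $\mathcal F$ is closed and fibrewise convex and $\mathcal O$ is open. Assume that $df\in\mathcal F$ almost everywhere. Then for every positive continuous function $a$ there is a smooth function $\tilde f$ with $|\tilde f-f|<a$ and $d\tilde f\in\mathcal O$ everywhere.
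\end{theorem}

In Lemma \ref{tau} this is applied to
\begin{align*}
\mathcal F&=\{\xi\mid|\xi|\le\omega,\ \xi(v)\ge dt(v)\text{ for all future pointing causal }v\},\\
\mathcal O&=\{\xi\mid|\xi|<\omega+1,\ \xi(v)>\tfrac12dt(v)\text{ for all future pointing causal }v\}.
\end{align*}
\end{appendix}

\end{document}
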